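# A short proof of the rationality of algebraic orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Xu's theorem that the orbifold of a $\mu$-rational conformal precosheaf $\mathcal A$ by a finite group $G$ is $\mu$-rational, has $\mu$-index $|G|^2\mu_{\mathcal A}$, and therefore yields a unitary modular category. Strong additivity of the orbifold, which is the main difficulty, follows from one explicit weak limit and uses no subfactor theory. The $\mu$-index is computed without the theory of sectors.

## §1. Introduction

Let a finite group $G$ act properly on an irreducible conformal precosheaf $\mathcal A$. Th. 2.6 of [X1] states that if $\mathcal A$ is $\mu$-rational, then so is the orbifold $\mathcal A^G$, that $\mu_{\mathcal A^G}=|G|^2\mu_{\mathcal A}$, and that the representations of $\mathcal A^G$ give a unitary modular category. The purpose of this paper is to give a simpler proof of that theorem, under the same hypotheses (Th. 2.7 below). Its application to rank one lattices in §3 of [X1] is not revisited.

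The hard part is the strong additivity of $\mathcal A^G$. Let $\mathcal B(I)$ be the fixed point algebra of $\mathcal A(I)$. As observed in [X1], it is enough to show that
$$\mathcal A(I_1)\vee\mathcal B(I_2)=\mathcal A(I_1)\vee\mathcal A(I_2)\tag{1}$$
for adjacent intervals. In [X1] this is done with the split property, an index estimate and the Galois correspondence. Longo [L2] extended the result to subnets of finite index through a study of intermediate subfactors. Another route is given in [LX], but it requires diffeomorphism covariance, which is not assumed here.

The closest earlier work, and the shortest proof we know of, is Th. 2.4 of [X2]. It starts from the irreducibility of $\mathcal B(I)\subset\mathcal A(I)$, identifies $\mathcal B(I)'$ with a crossed product, and applies a dilation argument to Haagerup's multipliers on this crossed product. A variant for finite index, given there in a remark, uses instead the existence and uniqueness of the dual conditional expectation $\mathcal B(I)'\to\mathcal A(I)'$.

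From [X1] and [X2] we keep the reduction to (1), and the use of dilations together with the Reeh–Schlieder theorem. Our proof of (1) needs none of the structure theory just listed, and irreducibility comes out as a by-product. For $a\in\mathcal A(I_2)$ we write down elements $b_t\in\mathcal B(I_2)$ such that
$$\sigma_t(a)\,z\,b_t\longrightarrow za\quad\text{weakly, for all } z\in\mathcal A(I_1)',$$
where $\sigma_t$ are the dilations. If $z$ commutes with the $b_t$, it must then commute with $a$, and this is (1).

The $b_t$ are invariant bilinear expressions in a multiplet and a distant copy of its adjoint. Such operators are classical in the theory of gauge groups, as is their use together with a cluster property (cf. [DHR], [AHKT]). What we add is that they prove (1) directly.

The formula for the $\mu$-index is taken in [X1] from [KLM], where it is proved by describing the vacuum representation of $\mathcal A$, restricted to the subnet, as a localized endomorphism. We instead insert one intermediate algebra into the two-interval inclusion of $\mathcal A^G$. The commutant identity which allows this, Lemma 2.2, is the standard argument for duality of fixed point algebras (cf. Th. 4.1 of [DHR], and [M] for related work on orbifolds in $1+1$ dimensions).

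The paper is arranged as follows. §2.1 and §2.2 fix notation and state the results we quote, none of which concerns orbifolds or subnets. Among them is the general theorem of [KLM] that $\mu$-rationality implies modularity. As in [X1], it is needed for the very last step. In §2.3 we define the orbifold. Strong additivity is proved in §2.4, and the index formula and Th. 2.7 in §2.5. In §3 we comment on compact groups.

## §2. Rationality of orbifolds

### §2.1 Conformal precosheaves

An *interval* is a nonempty, nondense, open connected subset of $S^1$. For $E\subset S^1$, let $E'$ be the interior of its complement. Let $\mathbf G$ be the universal cover of $PSL(2,\mathbb R)$.

An *irreducible conformal precosheaf* $\mathcal A$ assigns to each interval $I$ a von Neumann algebra $\mathcal A(I)$ on a separable Hilbert space $\mathcal H$, subject to these conditions:

- The assignment preserves inclusions, and algebras of disjoint intervals commute.
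- There is a nontrivial positive energy unitary representation $U$ of $\mathbf G$ with $U(h)\mathcal A(I)U(h)^*=\mathcal A(hI)$.
- The $U$-invariant vectors are the multiples of a unit vector $\Omega$, which is cyclic for $\bigvee_I\mathcal A(I)$.

Put $\omega(x)=\langle x\Omega,\Omega\rangle$. We use four standard consequences of the axioms (Prop. 1.1 and Prop. 1.2 of [GL]):

- *Reeh–Schlieder theorem:* $\Omega$ is cyclic and separating for each $\mathcal A(I)$.
- *Haag duality:* $\mathcal A(I)'=\mathcal A(I')$.
- *Additivity:* if intervals $I_i$ cover $I$, then $\mathcal A(I)\subset\bigvee_i\mathcal A(I_i)$.
- *Factoriality:* each $\mathcal A(I)$ is a factor (of type III).

### §2.2 Index and absolute rationality

Let $N\subset M$ be an irreducible inclusion of factors, that is, $N'\cap M=\mathbb C$. There is at most one normal conditional expectation of $M$ onto $N$. Its index is denoted by $[M:N]$, and $[M:N]=\infty$ if there is none. We use three basic rules (cf. [K], [L1]):

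**(I1)** $[M:N]=[N':M']$.

**(I2)** If $N\subset L\subset M$, then $[M:N]=[M:L][L:N]$.

**(I3)** If $N$ is the fixed point algebra of a faithful action of a finite group $\Gamma$ on $M$, then $[M:N]=|\Gamma|$. (The action is outer, since $N'\cap M=\mathbb C$.)

We call two intervals $I_1,I_2$ *adjacent* if they are the components of $I\setminus\{p\}$ for an interval $I$ and a point $p\in I$. The precosheaf $\mathcal A$ is *strongly additive* if in this situation one always has $\mathcal A(I_1)\vee\mathcal A(I_2)=\mathcal A(I)$.

Let $\mathcal I_2$ be the set of unions $E=I_1\cup I_2$ of two intervals with disjoint closures. If $E\in\mathcal I_2$, then $E'\in\mathcal I_2$. Put
$$\mathcal A(E)=\mathcal A(I_1)\vee\mathcal A(I_2),\qquad \hat{\mathcal A}(E)=\mathcal A(E')'\supset\mathcal A(E).$$
The precosheaf is *split* if, for every such $E$, the map $a_1\otimes a_2\mapsto a_1a_2$ extends to an isomorphism of the von Neumann tensor product $\mathcal A(I_1)\otimes\mathcal A(I_2)$ onto $\mathcal A(E)$.

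If $\mathcal A$ is strongly additive, then $\mathcal A(I_2)\vee\mathcal A(E')=\mathcal A(I_1')$. By duality and factoriality,
$$\mathcal A(E)\vee\mathcal A(E')=B(\mathcal H),\tag{2}$$
so $\mathcal A(E)\subset\hat{\mathcal A}(E)$ is an irreducible inclusion of factors.

**Definition 2.1** ([KLM]). $\mathcal A$ is *$\mu$-rational* (also called absolutely or completely rational) if it is split and strongly additive, and $\mu_{\mathcal A}:=[\hat{\mathcal A}(E):\mathcal A(E)]$ is finite.

The number $\mu_{\mathcal A}$ does not depend on $E\in\mathcal I_2$ (Prop. 5 of [KLM]).

**Theorem 2.1** (§5 of [KLM], and (2) of Cor. 1.7.3 of [X3]). *A $\mu$-rational precosheaf has only finitely many irreducible covariant representations up to equivalence. They have finite statistical dimensions and their braiding is nondegenerate. The category constructed from them in §1.7 of [X3] is a unitary modular category in the sense of II.5 of [Tu].*

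### §2.3 The orbifolds

**Definition 2.2** ([X1]). A finite group $G$ *acts properly* on $\mathcal A$ if we are given a faithful unitary representation $V$ of $G$ on $\mathcal H$ which fixes $\Omega$, commutes with $U$, and is such that each $\alpha_g:=\operatorname{Ad}V(g)$ preserves each $\mathcal A(I)$.

Fix such an action. Since $\alpha_g(a)\Omega=V(g)a\Omega$, the Reeh–Schlieder theorem shows that $G$ acts faithfully on each $\mathcal A(I)$. Put
$$\epsilon=\frac1{|G|}\sum_g\alpha_g,\qquad P=\frac1{|G|}\sum_gV(g),\qquad\mathcal H_0=P\mathcal H .$$
Then $PxP=\epsilon(x)P$ for all $x\in B(\mathcal H)$. If $R$ is a von Neumann algebra preserved by the $\alpha_g$, its fixed point algebra is $R^G=\epsilon(R)$. The map $x\mapsto xP$ is a normal representation of $V(G)'$ on $\mathcal H_0$.

The *orbifold* of $\mathcal A$ is defined by
$$\mathcal B(I)=\mathcal A(I)^G\ \text{ on }\mathcal H,\qquad \mathcal A^G(I)=\mathcal B(I)P\ \text{ on }\mathcal H_0 .$$
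It is an irreducible conformal precosheaf. Indeed $\mathcal B(I)\Omega=P\mathcal A(I)\Omega$ is dense in $\mathcal H_0$, the nontriviality of $U$ on $\mathcal H_0$ is checked after Prop. 2.4, and the other axioms pass to $\mathcal H_0$ by restriction.

**Lemma 2.2.** *Let $R$ be a von Neumann algebra on $\mathcal H$ preserved by the $\alpha_g$. Then $(R^GP)'=(R')^GP$ on $\mathcal H_0$.*

*Proof.* Let $Q=R\vee V(G)''$. Then $P\in Q$ and $Q'=(R')^G$. The operators $rV(g)$, with $r\in R$ and $g\in G$, span a $\sigma$-weakly dense $*$-subalgebra of $Q$, and $PrV(g)P=\epsilon(r)P$. Hence $PQP=R^GP$. The commutant of $PQP$ on $P\mathcal H$ is $Q'P$. ∎

### §2.4 Strong additivity

Let $I_1,I_2$ be adjacent intervals. Choose a real projective coordinate $s$ on $S^1$, of either orientation, in which
$$I_1=(-\infty,0),\qquad I_2=(1,\infty).$$
Their common endpoint is $\infty$. Put
$$J=(0,1),\qquad M=\mathcal A(I_1)'=\mathcal A((0,\infty)).$$
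The dilations $s\mapsto e^ts$ lift to a one-parameter subgroup of $\mathbf G$. Let $U_t$ be its image under $U$, and let $\sigma_t=\operatorname{Ad}U_t$. Then $\sigma_t$ preserves $M$ and $\omega$, and commutes with every $\alpha_g$. For $t\ge0$ it maps $\mathcal A(I_2)$ into itself.

All limits of operators below are taken in the weak operator topology, as $t\to+\infty$. Part (a) of the next lemma is the well known mixing property of dilations.

**Lemma 2.3.** *Let $z\in M$ and $a,c\in\mathcal A(I_2)$. Then:*

(a) $\sigma_{-t}(z)\to\omega(z)1$;

(b) $\sigma_t(a)\,z\,\sigma_t(c)\to\omega(ac)\,z$.

*Proof.* Ad (a): First let $y\in\mathcal A(J)$, so that $\sigma_{-t}(y)\in\mathcal A((0,e^{-t}))$. Any weak cluster point of $\sigma_{-t}(y)$ lies in $M$ and commutes with $\mathcal A((\delta,\infty))$ for every $\delta>0$. By additivity and factoriality it is a scalar, and by the invariance of $\omega$ this scalar is $\omega(y)$. Bounded sets are relatively weakly compact, so $\sigma_{-t}(y)\to\omega(y)1$.

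Thus $U_{-t}\xi\to\langle\xi,\Omega\rangle\Omega$ weakly for $\xi\in\mathcal A(J)\Omega$, and by density for all $\xi\in\mathcal H$. Taking $\xi=z\Omega$, we see that every weak cluster point $z_0\in M$ of $\sigma_{-t}(z)$ satisfies $z_0\Omega=\omega(z)\Omega$. Since $\Omega$ is separating for $M$, $z_0=\omega(z)1$.

Ad (b): Let $y_1,y_2\in\mathcal A(J)$. For $t\geq0$ they commute with $\sigma_t(a)$ and $\sigma_t(c)$. Applying (a) to $y_1^*zy_2\in M$, we get
$$
\begin{aligned}
\langle\sigma_t(a)z\sigma_t(c)\,y_2\Omega,\;y_1\Omega\rangle
&=\omega\big(\sigma_t(a)\,y_1^*zy_2\,\sigma_t(c)\big)\\
&=\omega\big(a\,\sigma_{-t}(y_1^*zy_2)\,c\big)\ \longrightarrow\ \omega(ac)\,\langle zy_2\Omega,y_1\Omega\rangle .
\end{aligned}
$$
This proves (b), because the operators are uniformly bounded and $\mathcal A(J)\Omega$ is dense. ∎

**Proposition 2.4.** *For adjacent intervals $I_1,I_2$,*
$$\mathcal A(I_1)\vee\mathcal B(I_2)=\mathcal A(I_1)\vee\mathcal A(I_2).$$

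*Proof.* Taking commutants, we must show that every $x\in M\cap\mathcal B(I_2)'$ commutes with every $a\in\mathcal A(I_2)$.

Let $W$ be the linear span of $\{\alpha_g(a):g\in G\}$. The form $(u,v)\mapsto\omega(uv^*)$ on $W$ is $G$-invariant, and it is positive definite because $\Omega$ is separating. Let $a_1,\dots,a_n$ be an orthonormal basis of $W$, so that $a=\sum_i\omega(aa_i^*)\,a_i$. For $t\ge0$ put
$$b_t=\sum_i a_i\,\sigma_t(a_i^*)\in\mathcal A(I_2).$$
Each $\alpha_g$ acts on the basis by a unitary matrix and commutes with $\sigma_t$, so it fixes $b_t$. Hence $b_t\in\mathcal B(I_2)$, and $xb_t=b_tx$.

For any $z\in M$, Lemma 2.3 (b) applied to $za_i\in M$ gives
$$\sigma_t(a)\,z\,b_t=\sum_i\sigma_t(a)\,za_i\,\sigma_t(a_i^*)\ \longrightarrow\ \sum_i\omega(aa_i^*)\,za_i=za .$$
Using this for $z=x$ and for $z=1$, we obtain
$$xa=\lim\sigma_t(a)\,x\,b_t=\lim\sigma_t(a)\,b_t\,x=ax.\qquad∎$$

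Any interval $I$ can serve as $I_2$. Taking $x\in\mathcal A(I)\cap\mathcal B(I)'$ in the proof shows that $\mathcal A(I)\cap\mathcal B(I)'=\mathbb C$. In particular $\mathcal B(I)\ne\mathbb C$, so $\mathcal H_0\neq\mathbb C\Omega$ and $U$ is nontrivial on $\mathcal H_0$.

**Proposition 2.5.** *If $\mathcal A$ is strongly additive, so is $\mathcal A^G$. If $\mathcal A$ is split, so is $\mathcal A^G$.*

*Proof.* Suppose $\mathcal A$ is strongly additive, and let $I_1,I_2$ be the components of $I\setminus\{p\}$. By Prop. 2.4 and locality, the products $ab$ with $a\in\mathcal A(I_1)$ and $b\in\mathcal B(I_2)$ span a $\sigma$-weakly dense $*$-subalgebra of $\mathcal A(I)$. The map $\epsilon$ is normal and $\epsilon(ab)=\epsilon(a)b$, so
$$\mathcal B(I)=\epsilon(\mathcal A(I))=\mathcal B(I_1)\vee\mathcal B(I_2).$$
Restricting to $\mathcal H_0$ gives the first statement.

Suppose $\mathcal A$ is split, and let $E=I_1\cup I_2\in\mathcal I_2$. The split isomorphism maps $\mathcal B(I_1)\otimes\mathcal B(I_2)$ onto $\mathcal B(E):=\mathcal B(I_1)\vee\mathcal B(I_2)$. Since $E$ is contained in an interval, $\Omega$ is separating for $\mathcal B(E)$. So $x\mapsto xP$ is an isomorphism of $\mathcal B(E)$ onto $\mathcal A^G(E)$, and it carries $\mathcal B(I_k)$ onto $\mathcal A^G(I_k)$ for $k=1,2$. ∎

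### §2.5 The $\mu$-index and the main theorem

**Proposition 2.6.** *If $\mathcal A$ is $\mu$-rational and $E\in\mathcal I_2$, then*
$$[\widehat{\mathcal A^G}(E):\mathcal A^G(E)]=|G|^2\mu_{\mathcal A}.$$

*Proof.* We first work on $\mathcal H$. Each component of $E=I_1\cup I_2$ is adjacent to a component of $E'$. By Prop. 2.4 and (2),
$$\mathcal B(E)\vee\mathcal A(E')=\mathcal A(E)\vee\mathcal A(E')=B(\mathcal H),$$
that is, $\mathcal B(E)'\cap\hat{\mathcal A}(E)=\mathbb C$. Hence any two nested von Neumann algebras between $\mathcal B(E)$ and $\hat{\mathcal A}(E)$ form an irreducible inclusion of factors, and (I1)–(I3) apply to them.

The group $G$ acts faithfully on $\mathcal A(E)$ and on $\hat{\mathcal A}(E)$. By the split property, $G\times G$ acts faithfully on $\mathcal A(E)\cong\mathcal A(I_1)\otimes\mathcal A(I_2)$. The fixed point algebra of this action is the range of $\epsilon\otimes\epsilon$, which is $\mathcal B(E)$. So (I3) gives
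$$[\mathcal A(E):\mathcal B(E)]=|G|^2,\qquad[\mathcal A(E):\mathcal A(E)^G]=[\hat{\mathcal A}(E):\hat{\mathcal A}(E)^G]=|G| .$$
By (I2) we get $[\hat{\mathcal A}(E):\mathcal B(E)]=|G|^2\mu_{\mathcal A}$, and then
$$[\hat{\mathcal A}(E)^G:\mathcal B(E)]=|G|\,\mu_{\mathcal A},\qquad[\mathcal A(E)^G:\mathcal B(E)]=|G|.\tag{3}$$
The same holds with $E'$ in place of $E$.

Now we pass to $\mathcal H_0$. Lemma 2.2 with $R=\mathcal A(E')$ gives the middle equality in
$$\mathcal A^G(E)=\mathcal B(E)P\ \subset\ \hat{\mathcal A}(E)^GP=\big(\mathcal A(E')^GP\big)'\ \subset\ \big(\mathcal B(E')P\big)'=\widehat{\mathcal A^G}(E).$$
The two ends form an irreducible inclusion, by Prop. 2.5 and by (2) applied to $\mathcal A^G$. The normal representation $x\mapsto xP$ is faithful on $\hat{\mathcal A}(E)^G$ and on $\mathcal A(E')^G$, since these are factors.

By (3), the first inclusion therefore has index $|G|\mu_{\mathcal A}$. By (I1) and by (3) for $E'$, the second has index $|G|$. The proposition follows from (I2). ∎

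**Theorem 2.7** (Th. 2.6 of [X1]). *Suppose a finite group $G$ acts properly on a $\mu$-rational irreducible conformal precosheaf $\mathcal A$. Then:*

(a) *$\mathcal A^G$ is $\mu$-rational, and $\mu_{\mathcal A^G}=|G|^2\mu_{\mathcal A}$.*

(b) *$\mathcal A^G$ has only finitely many irreducible covariant representations up to equivalence. The category constructed from them in §1.7 of [X3] is a unitary modular category in the sense of II.5 of [Tu].*

*Proof.* Ad (a): $\mathcal A^G$ is split and strongly additive by Prop. 2.5. Its $\mu$-index is $|G|^2\mu_{\mathcal A}<\infty$ by Prop. 2.6.

Ad (b): By (a), Th. 2.1 applies to $\mathcal A^G$. ∎

## §3. A remark on compact groups

In Prop. 2.4 the finiteness of $G$ served only to make $W$ finite dimensional. Suppose $G$ is compact and $V$ is strongly continuous. By the Peter–Weyl theorem, the elements $a\in\mathcal A(I_2)$ whose orbits span finite dimensional spaces are weakly dense. The same proof shows that $x$ commutes with all of them, hence with $\mathcal A(I_2)$.

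So Prop. 2.4 holds for compact groups, and so does Prop. 2.5, with $\epsilon$ and $P$ defined by Haar integrals. The argument of §2.4 thus also gives Th. 2.4 of [X2].
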